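\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\MV}{\mathcal{MV}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\g}{\mathfrak g}
\newcommand{\asl}{\widehat{\mathrm{sl}}}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title{MV polytopes for rank 2 Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the crystal $B(-\infty)$ by combinatorially defined decorated polygons for every rank 2 Kac--Moody algebra of infinite type. This was previously known only in the two affine types. Our polygons agree with the KLR polytopes of Tingley and Webster, for which we prove a closed formula in terms of string data. It follows that the Anderson--Mirkovi\'c rule holds for these algebras, and that the multiplicity of an indivisible imaginary root counts the integer solutions of an explicit system of linear inequalities. In arbitrary rank we show that KLR polytopes are homogeneous and subadditive in the string data.
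\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra and $B(-\infty)$ the crystal of $U^+(\g)$. In finite type this crystal is modelled by Mirkovi\'c--Vilonen (MV) polytopes \cite{And,Kam}. Baumann, Dunlap, Kamnitzer and Tingley \cite{BDKT} found an analogous model for $\asl_2$ and $A_2^{(2)}$, consisting of polygons whose imaginary edges carry partitions. Together with \cite{BKT,MT,TW}, their theorem describes MV polytopes in all affine types.

Tingley and Webster \cite{TW} attach a decorated polytope to each element of $B(-\infty)$ for arbitrary $\g$, using Khovanov--Lauda--Rouquier (KLR) algebras; see also \cite{Bau}. The decorations are semicuspidal modules. Beyond affine type they left a combinatorial description open, without a conjecture. Even in rank 2, Tingley \cite[\S5]{Tin} raised the problem of deciding which string data belong to cuspidal modules. Necessary conditions are found in \cite{Tin,CT}, where they give upper bounds for root multiplicities.

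We solve both problems for every rank 2 algebra of infinite type, symmetric or not. More precisely:
\begin{enumerate}
\item The KLR polygon is given by a closed formula in the string data (Theorem \ref{th:formula}).
\item The decorated polygons are characterized by the diagonal conditions of \cite{BDKT} and one equation between the two decorations. These are now integer sequences from an explicit cone, rather than partitions. Either side determines the polygon and can be prescribed freely (Theorem \ref{th:Lusztig}).
\item Lengthening an edge makes the set of these polygons a copy of $B(-\infty)$. The crystal operators obey the Anderson--Mirkovi\'c rule (Theorem \ref{th:crystal}), which holds in type $A$ but fails for $\mathfrak{sp}_6$ \cite{Kam}.
\item The string data of semicuspidal modules are cut out by explicit inequalities. This turns the bounds of \cite{Tin} into an exact count (Theorem \ref{th:mult}).
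\end{enumerate}
The main difficulty is that a hyperbolic polygon can have imaginary edges in many directions, and Saito reflections, which compute the real edges, never reach them. In higher rank we do not obtain an explicit description. We do prove, for all symmetrizable $\g$, the convexity underlying (i) and (iv) (Theorem \ref{th:higher}).

Our formula resembles the trail formulas of Berenstein and Zelevinsky \cite{BZ}, and the formula of Biane, Bougerol and O'Connell for iterated Pitman transforms \cite{BBO}. We were also guided by Bozec's description of the semistable components of the global nilpotent cone \cite{Boz}. These three works are not used in the proofs.

\section{Background}

\subsection{The root system}
Until Section \ref{sec:higher}, $\g$ has index set $\{0,1\}$ and Cartan matrix $N_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ with $N_{01}N_{10}\ge4$. We always take $\{i,j\}=\{0,1\}$. Let $V$ be the real span of the simple roots and $\omega_0,\omega_1\in V^*$ the dual basis. We use the invariant form with $(\alpha_i,\alpha_i)=-2N_{ji}$ and $(\alpha_0,\alpha_1)=-N_{01}N_{10}$.

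The positive imaginary roots are the non-zero lattice points of the cone
\[C=\{\xi\in\mathbb R_{\ge0}\alpha_0+\mathbb R_{\ge0}\alpha_1:(\xi,\xi)\le0\}.\]
The positive real roots are $\beta_{i,1}=\alpha_i$ and $\beta_{i,n+1}=s_i\beta_{j,n}$; we also put $\beta_{i,0}=-\alpha_j$. As $n$ grows, the ray through $\beta_{i,n}$ moves monotonically from $\alpha_i$ to a boundary ray of $C$ (see \cite{Kac}). If $(c_1,c_2,\dots)=(i,j,i,\dots)$ and $w_p=s_{c_1}\cdots s_{c_p}$, then $\beta_{i,p}=w_{p-1}\alpha_{c_p}$, and telescoping gives
\begin{equation}\label{eq:tel}
\sum_{n=1}^pN_{c_nc}\,\beta_{i,n}=\alpha_c-w_p\alpha_c\qquad(c=0,1).
\end{equation}

A non-zero $\theta\in V^*$ is \emph{admissible} if it vanishes on a real root or on a non-zero vector of $C$. The set $\Gamma$ of admissible forms is stable under the Weyl group and negation. It is the disjoint union of the two sets
\[\Gamma_i=\{\theta\in\Gamma:\theta(\alpha_i)\ge0\ge\theta(\alpha_j)\}.\]
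A form, admissible or not, is \emph{generic} if it vanishes on no non-zero lattice point.

\subsection{Crystals}
Write $B=B(-\infty)$, with lowest element $b_-$. As in \cite{BDKT}, $e_i$ raises weights, $\varphi_i(b)=\max\{n:f_i^nb\ne\emptyset\}$, $\varepsilon_i(b)=\varphi_i(b)-\langle\alpha_i^\vee,\wt b\rangle$, and a star denotes Kashiwara's involution or conjugation by it. We abbreviate $\theta(\wt b)$ to $\theta(b)$.

An \emph{$i$-sequence} is a finitely supported sequence $x=(x_1,x_2,\dots)$ of non-negative integers whose positions have the colours $(i_1,i_2,\dots)=(i,j,i,\dots)$. Put
\[\wt x=\sum_lx_l\alpha_{i_l},\qquad\sigma_l(x)=x_l+\sum_{m>l}N_{i_li_m}x_m.\]
The \emph{$i$-string} of $b$ is the $i$-sequence $x_1=\varphi_i(b)$, $x_2=\varphi_j(f_i^{x_1}b)$, and so on. It determines $b$.

\begin{Theorem}[\cite{Kas,NZ}]\label{th:NZ}
\leavevmode
\begin{enumerate}
\item An $i$-sequence $x$ is a string if and only if $\omega_i(x_l\beta_{i,l}-x_{l+1}\beta_{i,l-1})\ge0$ for all $l\ge2$.
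\item If $x$ is a string of $b$, then $\varphi_c^*(b)$ is the maximum of $\sigma_l(x)$ over positions of colour $c$, and $e_c^*$ adds $1$ to $x$ at the first such position attaining it.
\end{enumerate}
\end{Theorem}

We recall Saito reflections from \cite[\S1.1]{TW}. An element with $\varphi_j(b)=0$ can be written $b=(e_j^*)^qv$, where $\varphi_j(v)=\varphi_j^*(v)=0$ and $0\le q\le d:=-\langle\alpha_j^\vee,\wt v\rangle$. Set $\Sigma_jb=e_j^{d-q}v$. This is a bijection from $\{\varphi_j=0\}$ to $\{\varphi_j^*=0\}$ which acts on weights by $s_j$. For every $b\in B$,
\begin{equation}\label{eq:large}
\Sigma_jf_j^{\max}(e_j^*)^nb=(f_j^*)^{\max}b\qquad(n\gg0).
\end{equation}

\subsection{KLR polytopes}\label{ss:KLR}
We refer to \cite{KL,LV} for the facts in this paragraph. Let $L_b$ be the simple module indexed by $b$ over the KLR algebra $R(\wt b)$, and $L_{j^n}$ the simple $R(n\alpha_j)$-module. Write $\circ$ for induction, and $\Res_\mu$ for its right adjoint, restriction from $R(\nu)$ to $R(\mu)\otimes R(\nu-\mu)$. The heads of $L_{j^n}\circ L_b$ and $L_b\circ L_{j^n}$ are $L_{(e_j^*)^nb}$ and $L_{e_j^nb}$. The largest $n$ with $\Res_{n\alpha_j}L_b\neq0$ is $\varphi_j^*(b)$, and this restriction is then $L_{j^n}\boxtimes L_{(f_j^*)^nb}$. Finally, $\Res_\mu(X\circ Y)$ has a \emph{Mackey filtration}, with one piece induced from $\Res_{\mu'}X\boxtimes\Res_{\mu''}Y$ for each decomposition $\mu=\mu'+\mu''$.

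The \emph{KLR polytope} $P_b$ is the convex hull of $\{\mu:\Res_\mu L_b\ne0\}$. Let $h_b(\theta)$ be the maximum of $\theta$ on $P_b$. We have
\begin{equation}\label{eq:incl}
\alpha_j+P_b\subset P_{e_j^*b}\subset[0,\alpha_j]+P_b,\qquad P_{b^*}=\wt b-P_b.
\end{equation}
The boundary of $P_b$ consists of two paths from $0$ to $\wt b$. \emph{Side $i$} is the one whose edges turn from the direction $\alpha_i$ towards $\alpha_j$. Call $b$ \emph{$i$-semicuspidal} if this side is a single edge.

\begin{Theorem}[{\cite[\S\S2--3]{TW}}]\label{th:TW}
\leavevmode
\begin{enumerate}
\item Let $b_1,\dots,b_s$ be $i$-semicuspidal, with weights whose directions are strictly ordered from $\alpha_i$ to $\alpha_j$. Then $L_{b_1}\circ\dots\circ L_{b_s}$ has a simple head $L_b$, which restricts to $L_{b_1}\boxtimes\dots\boxtimes L_{b_s}$, and side $i$ of $P_b$ has edges $\wt b_1,\dots,\wt b_s$. Every $b$ arises exactly once. We call the $b_k$ the \emph{labels} of side $i$.
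\item The number of $i$-semicuspidal elements of weight $\nu$ is the number of Kostant partitions of $\nu$ into roots proportional to $\nu$, counted with root multiplicities.
\item If $\varphi_j(b)=0$, the labels of side $j$ of $\Sigma_jb$ are $\Sigma_jb_1,\dots,\Sigma_jb_s$.
\end{enumerate}
\end{Theorem}

Thus all edges are parallel to roots, and a real edge has only one possible label. On side $i$, the operator $e_i^*$ lengthens the initial edge $\varphi_i^*(b)\alpha_i$ and $e_j$ lengthens the final edge $\varphi_j(b)\alpha_j$; neither changes the other labels of that side. By (iii),
\begin{equation}\label{eq:saito}
h_b(\theta)=h_{\Sigma_jb}(s_j\theta)\qquad\text{if $\varphi_j(b)=0$ and $\theta(\alpha_j)\le0$.}
\end{equation}

For generic $\theta$, put $T_\theta=\{t:h_t(\theta)=\theta(t)\}$ and $F_\theta=\{u:h_u(\theta)=0\}$. Grouping labels by the sign of $\theta$ gives a bijection $T_\theta\times F_\theta\to B$, written $b=t\star_\theta u$. Here $L_b$ is the head of $L_t\circ L_u$, and
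\begin{equation}\label{eq:star}
h_b(\theta)=\theta(t),\qquad\Res_{\wt t}L_b=L_t\boxtimes L_u,\qquad\wt t+P_u\subset P_b\subset P_t+P_u.
\end{equation}
Moreover $(t\star_\theta u)^*=u^*\star_{-\theta}t^*$.

\section{Rank 2 MV polytopes}

\begin{Definition}
Let $x$ be a $0$-sequence or a $1$-sequence. An \emph{$i$-chain} is an infinite sequence of positions $l_1<l_2<\cdots$ with colours $i,j,i,\dots$. Writing $z_+=\max(z,0)$, define
\[H_x(\theta)=\max_{i\text{-chains}}\ \sum_{n\ge1}\theta(\beta_{i,n})_+\,\sigma_{l_n}(x)\qquad(\theta\in\Gamma_i).\]
The sum is called the \emph{value} of the chain.
\end{Definition}

Since $\sigma_l(x)=0$ for large $l$, this is a maximum of finitely many finite sums, and it is non-negative.

\begin{Theorem}\label{th:formula}
If $x$ is either string of $b$, then $h_b(\theta)=H_x(\theta)$ for all $\theta\in\Gamma$. Hence $P_b=\{\mu:\theta(\mu)\le H_x(\theta)\text{ for all }\theta\in\Gamma\}$.
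\end{Theorem}

\begin{Example}
Let $N_{01}=N_{10}=-3$. The $i$-string $(10,3,5,13)$ has $\sigma=(-28,14,-34,13)$. The formula shows that side $i$ consists of the two imaginary edges $14\alpha_i+14\alpha_j$ and $\alpha_i+2\alpha_j$, which meet at $\sigma_1\beta_{i,1}+\sigma_2\beta_{i,2}$. This is the exceptional string of \cite[\S4.3]{Tin}, which passes all the general tests given there.
\end{Example}

Let $\theta_i^-,\theta_i^+\in\Gamma_i$ vanish on the limit rays of $(\beta_{i,n})_n$ and $(\beta_{j,n})_n$ respectively.

\begin{Definition}
An $i$-sequence $\lambda$ is \emph{imaginary} if $H_\lambda(\theta_i^-)\le0$ and $H_\lambda(\theta_i^+)\le\theta_i^+(\wt\lambda)$. A \emph{Lusztig datum of colour $i$} is a triple $\mathbf a_i=((a_{i,k})_{k\ge1},\lambda_i,(a_i^k)_{k\ge1})$, where $\lambda_i$ is an imaginary $i$-sequence and the other entries are non-negative integers, almost all zero. Its \emph{vertices} and its \emph{weight} $\nu$ are
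\[\mu_{i,k}=\sum_{n\le k}a_{i,n}\beta_{i,n},\qquad\nu=\mu_{i,\infty}+\wt\lambda_i+\sum_na_i^n\beta_{j,n},\qquad\mu_i^k=\nu-\sum_{n\le k}a_i^n\beta_{j,n}.\]
\end{Definition}

\begin{Definition}\label{def:MV}
An \emph{MV polytope} is a pair $(\mathbf a_0,\mathbf a_1)$ of Lusztig data of the same weight satisfying the following.
\begin{enumerate}
\item For each $k\ge2$ we have $\omega_i(\mu_{j,k}-\mu_{i,k-1})\le0$ for both $i$, with equality for at least one.
\item For each $k\ge2$ we have $\omega_i(\mu_i^k-\mu_j^{k-1})\ge0$ for both $i$, with equality for at least one.
\item Put $p_i=\omega_i(\mu_{i,\infty}-\mu_{j,\infty})$ and $q_i=\omega_i(\mu_i^\infty-\mu_j^\infty)$. By (i) and (ii) these are non-negative, with $p_0p_1=q_0q_1=0$. If $q_i=0$, then
\[(e_i^*)^{p_i}(q_j,\lambda_i)=(e_j^*)^{p_j}\lambda_j.\]
Here $(q_j,\lambda_i)$ is the $j$-sequence obtained by prefixing $q_j$ to $\lambda_i$, and the operators act by the rule in Theorem \ref{th:NZ}(ii).
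\end{enumerate}
The set of MV polytopes is denoted $\MV$.
\end{Definition}

For $b\in B$, let $\mathbf a_i(b)$ consist of the lengths of the real edges on side $i$ of $P_b$, together with the $i$-string of the element whose labels are the imaginary labels of that side. The imaginary edges are recovered from this string by Theorem \ref{th:formula}. Put $\bP_b=(\mathbf a_0(b),\mathbf a_1(b))$.

\begin{Theorem}\label{th:Lusztig}
The map $b\mapsto\bP_b$ is a bijection $B\to\MV$. Every Lusztig datum, of either colour, belongs to exactly one MV polytope.
\end{Theorem}

\begin{Remark}
For $\asl_2$, formula \eqref{eq:domino} below shows that the imaginary sequences are the doubled partitions $(\pi_1,\pi_1,\pi_2,\pi_2,\dots)$. Conditions (i) and (ii) are then the first two conditions of \cite[Definition 3.4]{BDKT}, and (iii) unwinds to the last two. We will not use this.
\end{Remark}

\subsection{Proof of Theorem \ref{th:formula}}
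We first find how $H$ changes under the crystal operators. This gives $H\le h$, with equality for forms that vanish on a real root. For the remaining forms we start from a decomposition $t\star_\theta u$, construct a second element on which $H$ takes the value $\theta(t)$, and show that the two elements coincide.

\begin{Lemma}\label{le:rules}
The two strings of $b$ give the same function $H_b$. For $\theta\in\Gamma$ and $c\in\{0,1\}$:
\begin{enumerate}
\item If $\theta(\alpha_c)\ge0$, then $H_{e_c^*b}(\theta)=H_b(\theta)+\theta(\alpha_c)$.
\item If $\theta(\alpha_c)<0$ and $\varphi_c^*(b)=0$, then
\[H_{(e_c^*)^nb}(\theta)=\max\{H_b(\theta)+n\theta(\alpha_c),\ H_b(s_c\theta)\}.\]
\item If $\theta(\alpha_c)\le0$, then $H_{e_cb}(\theta)=H_b(\theta)$.
\item If $\theta(\alpha_c)>0$ and $\varphi_c(b)=0$, then
\[H_{e_c^nb}(\theta)=\max\{H_b(\theta),\ H_b(s_c\theta)+(n+\langle\alpha_c^\vee,\wt b\rangle)\theta(\alpha_c)\}.\]
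\end{enumerate}
\end{Lemma}

\begin{proof}
Fix one colouring of the positions, and let $\theta\in\Gamma_i$. There is $r\le\infty$ such that $\theta(\beta_{i,n})>0$ exactly for $1\le n\le r$. By admissibility, $\theta(\beta_{i,r+1})=0$ if $r$ is finite. If $r=0$, then $H_b(\theta)=0$ and $H_b(s_j\theta)=-\theta(\alpha_j)\varphi_j^*(b)$, so (i) and (ii) hold. Assume $r\ge1$.

Suppose $e_c^*$ changes $x$ to $x'$ at position $l$. Then $\sigma_l$ grows by $1$, each earlier $\sigma_m$ changes by $N_{i_mc}$, and the later ones are fixed. Since $l$ is the first maximum for $x$, it maximizes $\sigma$ among positions of colour $c$ for both $x$ and $x'$. Call a chain \emph{adapted} if $l=l_p$ for some $p\le r+1$. By \eqref{eq:tel}, the value of an adapted chain changes by exactly $\theta(\alpha_c)$.

Unless $c=j$ and $l_1>l$, a chain can be made adapted without lowering its value for $x$ or for $x'$. Indeed, let $p$ count the $n\le r$ with $l_n<l$. Replace by $l$ whichever of $l_p,l_{p+1}$ has colour $c$. If $p=r$, choose the later terms anew; their coefficients are zero. So for $c=i$ we obtain (i). For $c=j$ we obtain
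\begin{equation}\label{eq:XY}
H_x(\theta)=\max\{X,Y\},\qquad H_{x'}(\theta)=\max\{X,Y+\theta(\alpha_j)\},
\end{equation}
where $X$ and $Y$ are the best values for $x$ of chains with $l_1>l$ and of adapted chains. This gives (i) when $\theta(\alpha_j)=0$.

Now let $\kappa=-\theta(\alpha_j)>0$ and $\varphi_j^*(b)=0$. Put $b_n=(e_j^*)^nb$ and $M=H_b(s_j\theta)$. By (i), $H_{b_n}(s_j\theta)=M+n\kappa$. The value for $s_j\theta$ of a $j$-chain $l_0<l_1<\cdots$ is $\kappa\sigma_{l_0}$ plus the value for $\theta$ of $l_1<l_2<\cdots$. For $b_n$ we have $\sigma_{l_0}\le n$, with equality at the position where $e_j^*$ acts. Hence $H_{b_n}(\theta)\ge M$ for all $n$, and $X\le M$ in \eqref{eq:XY}. It follows that $H_{b_{n+1}}(\theta)=\max\{M,H_{b_n}(\theta)-\kappa\}$, which proves (ii).

Rules (i) and (ii) determine $H$ by induction on height, so the colouring is irrelevant. We may therefore use $c$-strings, on which $e_c$ changes only $\sigma_1$. This gives (iii). For (iv), separate the chains with $l_1>1$ from those with $l_1=1$.
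\end{proof}

When $\theta(\alpha_j)<0$ we use the notation
\[\kappa=-\theta(\alpha_j),\qquad\eta=s_j\theta=\theta+\kappa\alpha_j^\vee,\qquad n(b)=\varphi_j^*(b),\qquad\bar b=(f_j^*)^{n(b)}b,\]
\[A(b)=h_{\bar b}(\theta)-\kappa n(b),\qquad S(b)=h_{\bar b}(\eta).\]
Rule (ii) for $h$ would say that $h_b(\theta)=\max\{A(b),S(b)\}$.

\begin{Lemma}\label{le:lower}
The functions $h_b$ satisfy rules (i) and (iii) for all $\theta\in V^*$. If $\theta(\alpha_j)<0$, then $h_b(\theta)\ge\max\{A(b),S(b)\}$. Consequently $H_b\le h_b$ on $\Gamma$, and equality holds for forms that vanish on a real root.
\end{Lemma}

\begin{proof}
The two rules and the bound $h_b(\theta)\ge A(b)$ follow from \eqref{eq:incl}. So does the fact that $h_{(e_j^*)^nb}(\theta)$ is non-increasing in $n$. By rule (iii), \eqref{eq:large} and \eqref{eq:saito}, its eventual value is $S(b)$. Induction on height now gives $H_b\le h_b$.

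Next, $H$ also satisfies \eqref{eq:saito} when $\theta(\alpha_j)<0$: for $b=(e_j^*)^qv$ as in the definition of $\Sigma_j$, rules (ii) and (iv) show that both sides equal $\max\{H_v(\theta)-q\kappa,H_v(\eta)\}$. The difference $h-H$ is unchanged by $e_j$ at $\theta$, and by $e_j^*$ at $\eta$. So it vanishes at $\theta$ for all $b$ if and only if it vanishes at $\eta$ for all $b$. The set of such forms is thus stable under the Weyl group. It contains the non-zero multiples of $\omega_0$ and $\omega_1$, by rules (i) and (iii). Every form vanishing on a real root is conjugate to one of these.
\end{proof}

If $\theta$ is generic with $\theta(\alpha_j)<0$, and $t\in T_\theta$, $u\in F_\theta$, then $\varphi_j(t)=0$. Lemma \ref{le:lower} and \eqref{eq:saito} give
\begin{equation}\label{eq:classes}
\bar t\in T_\theta,\qquad\Sigma_jt\in T_\eta,\qquad\bar u\in F_\eta,\qquad h_{\bar u}(\theta)\le\kappa n(u)=h_u(\eta).
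\end{equation}

\begin{Lemma}\label{le:types}
Let $\theta$ be generic with $\theta(\alpha_j)<0$, and let $b=t\star_\theta u$.
\begin{enumerate}
\item If $h_b(\theta)=A(b)$, then $\bar b=\bar t\star_\theta u$ and $n(b)=n(t)$.
\item If $h_b(\theta)=S(b)$, then $\bar b=\Sigma_jt\star_\eta\bar u$ and $n(b)=n(u)+\langle\alpha_j^\vee,\wt t\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write $n=n(b)$ and $\bar b=t'\star_\theta u'$. Genericity gives $\wt t=n\alpha_j+\wt t'$. Restricting $L_b$ in two ways yields
\[(\Res_{n\alpha_j}L_t)\boxtimes L_u=L_{j^n}\boxtimes L_{t'}\boxtimes L_{u'}.\]
Since $n(t)\le n(b)$, we get $n(t)=n$, $t'=\bar t$ and $u'=u$.

(ii) By the proof of Lemma \ref{le:lower}, $h_{(e_j^*)^nb}(\theta)=\theta(t)$ for all $n$. As $\wt t-\alpha_j\notin P_b$, the Mackey filtration of $\Res_{\wt t}(L_j\circ L_b)$ has the single piece $L_t\boxtimes(L_j\circ L_u)$. Hence $e_j^*b=t\star_\theta e_j^*u$, and inductively $(e_j^*)^nb=t\star_\theta(e_j^*)^nu$. Take $n$ large and apply $\Sigma_jf_j^{\max}$, using \eqref{eq:large} and Theorem \ref{th:TW}(iii). The formula for $n(b)$ follows by comparing weights.
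\end{proof}

\begin{Lemma}\label{le:key}
Assume that $H=h$ at all generic admissible forms, for all elements of height less than $D$. Let $\theta$ be generic and admissible, and let $b=t\star_\theta u$ have height less than $D$. Then for $\zeta\in\{s_0\theta,s_1\theta\}$,
\[h_b(\zeta)\le\max\{h_t(\zeta),\ \zeta(t)+h_u(\zeta)\}.\]
\end{Lemma}

\begin{proof}
Let $\theta\in\Gamma_i$. By \eqref{eq:incl}, the inequality is unchanged when $(b,\theta,\zeta)$ is replaced by $(b^*,-\theta,-\zeta)$. So it is enough to treat $\zeta=\eta=s_j\theta$.

We first show that $h_u(s_i\eta)=0$. Let $\xi=p\alpha_i+q\alpha_j\in C$ span $\ker\theta$, scaled so that $\theta=q\omega_i-p\omega_j$. Direct calculation gives
\[(s_i\eta)(\xi)=\theta(s_js_i\xi)=-N_{ji}p^2-N_{ij}q^2-N_{ij}N_{ji}pq=\tfrac12(\xi,\xi)\le0.\]
Also $(s_i\eta)(\alpha_j)=\theta(\beta_{j,3})<0$. Since $P_u$ lies in the cone spanned by $\xi$ and $\alpha_j$, the assertion follows.

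Now induct on height, the case $b=b_-$ being trivial. By assumption, rule (ii) of Lemma \ref{le:rules} applies to $h$. Suppose $m=\varphi_i^*(b)>0$. Put $t'=(f_i^*)^mt$ and $b'=(f_i^*)^mb=t'\star_\theta u$. Since $\eta(\alpha_i)<0$,
\[h_b(\eta)=\max\{h_{b'}(\eta)+m\eta(\alpha_i),\ h_{b'}(s_i\eta)\},\]
and the same formula relates $t$ to $t'$. The second term is at most $h_{t'}(s_i\eta)+h_u(s_i\eta)\le h_t(\eta)$. The induction hypothesis for $b'$ gives the required bound on the first.

Otherwise $n(b)>0$, and one of the cases of Lemma \ref{le:types} applies. In case (i), add $\kappa n(b)$ to the inequality for $\bar b=\bar t\star_\theta u$. In case (ii),
\[h_b(\eta)=\kappa n(b)+\theta(t)=\eta(t)+\kappa n(u)=\eta(t)+h_u(\eta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
The admissible forms that are generic or vanish on a real root are dense in $\Gamma$. By continuity and Lemma \ref{le:lower}, it suffices to treat the generic ones. Suppose $H_b(\theta)<h_b(\theta)$ for some generic $\theta\in\Gamma$, and take such a pair with $b$ of least height. Keeping $\theta$ and $\wt b$ fixed, choose the counterexample $b$ with $h_b(\theta)$ as large as possible. Say $\theta\in\Gamma_i$, write $b=t\star_\theta u$, and set
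\[n_1=n(t),\qquad n_2=n(u)+\langle\alpha_j^\vee,\wt t\rangle.\]
We have $t\ne b_-$ because $H\ge0$. Rule (i) and minimality give $\varphi_i^*(t)=\varphi_i^*(b)=0$. Hence $n_1>0$. We now construct an element $g$ of weight $\wt b$ with $H_g(\theta)=\theta(t)$.

\medbreak\noindent\textit{Case 1: $n_1\ge n_2$.}
Let $b'=\bar t\star_\theta u$ and $g=(e_j^*)^{n_1}b'$. Since $b'$ has smaller height than $b$, Lemma \ref{le:types} shows that $n(b')$ is either $0$ or $n_2-2n_1$. The latter is negative, so $n(b')=0$. Thus $\bar g=b'$ and $A(g)=\theta(t)$. By Lemma \ref{le:key} and \eqref{eq:classes},
\[S(g)=h_{b'}(\eta)\le\max\{S(t),\ \theta(t)+\kappa(n_2-n_1)\}\le\theta(t).\]

\noindent\textit{Case 2: $n_1<n_2$.}
Let $b'=\Sigma_jt\star_\eta\bar u$, which has weight $\wt b-n_2\alpha_j$, and let $g=(e_j^*)^{n_2}b'$. Since $\eta(\alpha_j)>0$, we have $n(b')=n(\Sigma_jt)=0$. Thus $\bar g=b'$ and $S(g)=\theta(t)$. As $\Sigma_jt$ is obtained from $\bar t$ by a power of $e_j$, we have $h_{\Sigma_jt}(\theta)=\theta(\bar t)=\theta(t)+\kappa n_1$. Lemma \ref{le:key} for the form $\eta$, together with \eqref{eq:classes}, gives
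\[h_{b'}(\theta)\le\max\{h_{\Sigma_jt}(\theta),\ \eta(t)+h_{\bar u}(\theta)\}\le\theta(t)+\kappa n_2,\]
so $A(g)\le\theta(t)$.

\medbreak
In both cases the theorem holds for $\bar g$ at $\theta$ and $\eta$, so $H_g(\theta)=\max\{A(g),S(g)\}=\theta(t)$. If $h_g(\theta)$ were larger, $g$ would contradict the choice of $b$. So $h_g(\theta)$ equals $A(g)$ in Case 1 and $S(g)$ in Case 2. Write $g=t'\star_\theta u'$, and compare the decomposition of $\bar g$ in Lemma \ref{le:types} with the definition of $b'$. Since $\wt g=\wt b$, we find $t'=t$ and $u'=u$. Thus $g=b$ and $H_b(\theta)=h_b(\theta)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:Lusztig}}
In an $i$-sequence $x$, the complement of an $i$-chain is a union of disjoint pairs $\{m_s,m_s+1\}$ with $m_1<m_2<\cdots$. Exactly $m_s-2s+1$ terms of the chain precede $m_s$. Computing the coefficient of each $x_l$ by \eqref{eq:tel} gives
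\begin{equation}\label{eq:domino}
\sum_n\sigma_{l_n}(x)\beta_{i,n}=\wt x-\sum_s\bigl(x_{m_s}\beta_{i,m_s-2s+2}-x_{m_s+1}\beta_{i,m_s-2s+1}\bigr).
\end{equation}

\begin{Lemma}\label{le:string}
Let $\theta\in\Gamma_i$ vanish on a non-zero vector of $C$. Every $i$-sequence $x$ with $H_x(\theta)\le\theta(\wt x)$ is a string.
\end{Lemma}

\begin{proof}
Omitting a single pair in \eqref{eq:domino} gives $x_l\theta(\beta_{i,l})\ge x_{l+1}\theta(\beta_{i,l-1})$. The ratio $\theta(\beta_{i,n})/\omega_i(\beta_{i,n})$ is positive and decreasing for $n\ge1$, so the inequalities of Theorem \ref{th:NZ}(i) follow.
\end{proof}

By this lemma and Theorem \ref{th:formula}, the imaginary $i$-sequences are exactly the $i$-strings of elements with no real edge on side $i$. Theorem \ref{th:TW} then shows that $b\mapsto\mathbf a_i(b)$ is a bijection onto the Lusztig data of colour $i$. It remains to prove $\MV=\{\bP_b:b\in B\}$.

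We view $\lambda_0,\lambda_1$ as elements of $B$. Condition (iii) of Definition \ref{def:MV} becomes
\begin{equation}\label{eq:middle}
(e_0^*)^{p_0}e_1^{q_1}\lambda_0=(e_1^*)^{p_1}e_0^{q_0}\lambda_1.
\end{equation}
\emph{Negation} of a pair exchanges $a_{i,k}$ with $a_j^k$ and replaces $\lambda_i$ by $\lambda_j^*$. It exchanges conditions (i) and (ii), preserves \eqref{eq:middle}, and sends $\bP_b$ to $\bP_{b^*}$.

Suppose a pair satisfies the inequalities in (i). Its \emph{$\alpha_j$-diagonal of level $k$} joins $\mu_{i,k-1}$ to $\mu_{j,k}$, and is \emph{active} if $\omega_i(\mu_{j,k}-\mu_{i,k-1})=0$. The other inequality of level $k$ then gives $\mu_{j,k}-\mu_{i,k-1}\in\mathbb Z_{\ge0}\alpha_j$. The \emph{upper part} is obtained by discarding everything below this diagonal, which becomes the first edge of side $j$. An upper part of an MV polytope is again an MV polytope.

\begin{Lemma}\label{le:cut}
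The pair $\bP_b$ satisfies the inequalities in (i), and each of its upper parts has the form $\bP_u$.
\end{Lemma}

\begin{proof}
Take $\theta$ generic with $\theta(\beta_{i,k-1})>0>\theta(\beta_{i,k})$. Write $b=t\star_\theta u=t'\star_\eta u'$, so that $\wt t=\mu_{i,k-1}$ and $\wt t'=\mu_{j,k}$. Put $c=\varphi_j(t')$, $t_0=f_j^ct'$ and $\mu=\wt t_0$. The third statement of \eqref{eq:classes}, applied to $(t')^*\in F_{-\eta}$, gives $t_0\in T_\theta$.

The module $L_b$ restricts to $L_{t_0}\boxtimes L_{j^c}\boxtimes L_{u'}$. So $L_{t_0}$ is an $R(\mu)$-module quotient of $\Res_\mu(L_t\circ L_u)$, and hence of one of its Mackey pieces. By adjunction, $\mu=\mu'+\mu''$ with $\mu'\in P_t\cap P_{t_0}$ and $\mu''\in P_u$. Then $\theta(\mu'')$ is both non-negative and non-positive, so $\mu''=0$. Thus $\mu\in P_t$, and $\omega_i(\wt t')=\omega_i(\mu)\le\omega_i(\wt t)$.

If equality holds, $\wt t-\mu$ is a non-negative multiple of $\alpha_j$ on which $\theta$ is non-negative, so it is zero. Then $\Res_{c\alpha_j}L_u=L_{j^c}\boxtimes L_{u'}$, whence $u=(e_j^*)^cu'$. This says that the upper part is $\bP_u$.
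\end{proof}

Call a pair satisfying the inequalities in (i) \emph{$k$-reduced} if $\mu_{i,k-2}=0$ for some $i$. This is automatic for $k=2$, and an upper part of level $k$ is $(k+1)$-reduced. In a $k$-reduced pair $\mu_{j,k-1}=a_{j,1}\alpha_j$, and the inequalities for the $\alpha_j$- and $\alpha_i$-diagonals of level $k$ read
\begin{equation}\label{eq:reduced}
a_{j,k}\le a_{i,k-1},\qquad\omega_j(\mu_{i,k})\le a_{j,1}.
\end{equation}
Let $\gamma_n\in\Gamma_i$ vanish on $\beta_{i,n}$. For any $b$ with $\mu_{j,k-1}=a_{j,1}\alpha_j$, Theorem \ref{th:formula} and Lemma \ref{le:rules}(ii) give
\begin{equation}\label{eq:gamma}
h_b(\gamma_n)=\max\{h_{\bar b}(\gamma_n)+a_{j,1}\gamma_n(\alpha_j),\ a_{j,k}\gamma_n(\beta_{i,k-1})\}\qquad(n=k-1,k).
\end{equation}

\medbreak\noindent\textit{Each $\bP_b$ is an MV polytope.}
We show by induction on $k$ that some diagonal of level $k$ is active. By Lemma \ref{le:cut} we may assume $\bP_b$ is $k$-reduced, so $h_b(\gamma_k)=a_{i,k-1}\gamma_k(\beta_{i,k-1})$. If $a_{j,k}<a_{i,k-1}$, the first term in \eqref{eq:gamma} attains the maximum for $n=k$. The face $[\mu_{i,k-1},\mu_{i,k}]$ of $P_b$ then meets $a_{j,1}\alpha_j+P_{\bar b}$. Hence $\omega_j(\mu_{i,k})\ge a_{j,1}$, and the $\alpha_i$-diagonal is active. This proves (i), and (ii) follows by negation. Cutting at a large level, at the bottom and then at the top, leaves a pair $\bP_u$. Reading $u$ from its two sides gives \eqref{eq:middle}.

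\medbreak\noindent\textit{Each MV polytope is some $\bP_b$.}
Cutting successively at levels $2,3,\dots$, at the bottom and then at the top, leads to the pair whose side $i$ consists of $p_i\alpha_i$, $\lambda_i$ and $q_j\alpha_j$. By \eqref{eq:middle} this comes from $B$. It therefore suffices to consider a $k$-reduced MV polytope $P$ whose upper parts of level $k$ come from $B$. Below, tildes mark the data of $\bP_b$.

Suppose $a_{j,k}=a_{i,k-1}$, and let $\bP_u$ be the part of $P$ above the $\alpha_j$-diagonal. Take $b$ with the same side $i$ as $P$. Then $\bP_b$ is $k$-reduced, and $\mu_{j,k}\in\mu_{i,k-1}+P_u\subset P_b$. If $\tilde a_{j,k}<a_{j,k}$, then $\tilde a_{j,1}=\omega_j(\mu_{i,k})\le a_{j,1}$ by \eqref{eq:reduced}. The form $s_j\gamma_k$ would then be larger at $\mu_{j,k}$ than at $\tilde\mu_{j,k}$, where it attains its maximum on $P_b$. So the $\alpha_j$-diagonal of level $k$ is active in $\bP_b$ too.

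Suppose instead $a_{j,k}<a_{i,k-1}$, and let $\bP_u$ be the part of $P$ above the $\alpha_i$-diagonal. Take $b$ with the same side $j$ as $P$, so that $\bar b=u$. The first term in \eqref{eq:gamma} is then $\gamma_n(\mu_{i,k})$. We obtain $h_b(\gamma_{k-1})=0$ and $h_b(\gamma_k)=a_{i,k-1}\gamma_k(\beta_{i,k-1})$. Thus $\tilde\mu_{i,k-2}=0$ and $\tilde a_{i,k-1}=a_{i,k-1}>a_{j,k}$. So the $\alpha_i$-diagonal of level $k$ is active in $\bP_b$ too.

In either case, the upper parts of $P$ and $\bP_b$ come from $B$ and share a side, so they agree. The two remaining edge lengths are determined by the upper end of the diagonal. Hence $P=\bP_b$.\qed

\section{Crystal structure}

\begin{Definition}
For $P\in\MV$, let $\wt P$ be its weight and $\varphi_j(P)=a_i^1$. Let $e_j(P)$ and $f_j(P)$ be the MV polytopes whose Lusztig data of colour $i$ are obtained from that of $P$ by raising and lowering $a_i^1$ by one. If $a_i^1=0$, set $f_j(P)=\emptyset$.
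\end{Definition}

\begin{Theorem}\label{th:crystal}
The map $b\mapsto\bP_b$ is an isomorphism of crystals $B(-\infty)\to\MV$, and it carries Kashiwara's involution to negation. The underlying polygons obey the Anderson--Mirkovi\'c rule: for $\theta\in\Gamma$,
\[h_{e_ib}(\theta)=\begin{cases}h_b(\theta)&\text{if }\theta(\alpha_i)\le0,\\\max\{h_b(\theta),\ h_b(s_i\theta)+(1-\varepsilon_i(b))\theta(\alpha_i)\}&\text{if }\theta(\alpha_i)>0.\end{cases}\]
\end{Theorem}

\begin{proof}
The first statement follows from Theorem \ref{th:Lusztig} and the description of $e_j$ after Theorem \ref{th:TW}. The second follows from Theorem \ref{th:formula} and Lemma \ref{le:rules}(iii),(iv), applied to $f_i^{\max}b$.
\end{proof}

The optimal chains also compute the factors of an element.

\begin{Proposition}
Let $\theta\in\Gamma_i$ be generic, let $x$ be a string of $b=t\star_\theta u$, and let $(l_n)$ be a chain attaining $H_x(\theta)$. The $i$-string $y$ of $t$ is given by $\sigma_n(y)=\sigma_{l_n}(x)$.
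\end{Proposition}

\begin{proof}
Induct on the last non-zero position of $x$, and let $b'$ have string $(x_2,x_3,\dots)$. If position $1$ has colour $j$, then $b'$ has the same first factor $t$. If it has colour $i$, apply Lemma \ref{le:types} to $b^*$ and $-\theta$. When $l_1>1$, case (i) shows again that $b'$ has first factor $t$. When $l_1=1$, case (ii) shows that the first factor of $b'$ for $s_i\theta$ is $f_i^{\max}t$. It also gives $x_1=y_1+\langle\alpha_i^\vee,\wt u\rangle$, that is, $\sigma_1(y)=\sigma_1(x)$.
\end{proof}

The factor $u$ is found in the same way from $b^*=(e_{i_1}^*)^{x_1}(e_{i_2}^*)^{x_2}\cdots b_-$. Repeating this splits $\lambda_i$ into the labels of the individual imaginary edges.

\section{Root multiplicities}

\begin{Definition}
For a positive imaginary root $\nu=p\alpha_i+q\alpha_j$, define integers by
\[k_0=p,\qquad k_1=q,\qquad k_{n+1}=-N_{i_ni_{n+1}}k_n-k_{n-1},\]
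where $(i_1,i_2,\dots)=(i,j,i,\dots)$. Let $\Delta_i(\nu)$ be the set of $i$-sequences $x$ of weight $\nu$ such that
\[\sum_{s=1}^d\bigl(k_{m_s-2s+2}\,x_{m_s}-k_{m_s-2s+1}\,x_{m_s+1}\bigr)\ge0\]
for all $d\ge1$ and all positive integers $m_1,\dots,m_d$ with $m_{s+1}\ge m_s+2$.
\end{Definition}

\begin{Theorem}\label{th:mult}
The set $\Delta_i(\nu)$ consists exactly of the $i$-strings of the $i$-semicuspidal elements of weight $\nu$. If $\gcd(p,q)=1$, then $\mult(\nu)=|\Delta_i(\nu)|$, and more generally
\[1+\sum_{n\ge1}|\Delta_i(n\nu)|\,z^n=\prod_{n\ge1}(1-z^n)^{-\mult(n\nu)}.\]
\end{Theorem}

\begin{proof}
Put $\theta=q\omega_i-p\omega_j\in\Gamma_i$, so that $k_n=\theta(\beta_{i,n})$. By \eqref{eq:domino}, the inequalities say that $H_x(\theta)=0$. By Lemma \ref{le:string} they force $x$ to be a string. An element $b$ of weight $\nu$ is $i$-semicuspidal exactly when $h_b(\theta)=0$. Now apply Theorems \ref{th:formula} and \ref{th:TW}(ii).
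\end{proof}

\begin{Example}
The inequalities with $m_s=2s-1$ say that $x$ is a rational Dyck path. For $N_{01}=N_{10}=-3$ and $\nu=4\alpha_i+3\alpha_j$ there are five such paths, and $k=(4,3,5,12,\dots)$. Only $(2,1,2,2)$ is excluded, because $k_2x_2-k_1x_3=-1$. So $\mult(\nu)=4$, in agreement with \cite[\S4.2]{Tin}.
\end{Example}

\section{Higher rank}\label{sec:higher}

Now let $\g$ be any symmetrizable Kac--Moody algebra. Take strings with respect to a sequence $(i_1,i_2,\dots)$ in which every index occurs infinitely often, and write $L_x$, $P_x$, $h_x$ for the objects attached to the string $x$. The proof of Theorem \ref{th:formula} cannot carry over, since the Anderson--Mirkovi\'c rule fails. The following consequence of it does.

\begin{Theorem}\label{th:higher}
If $x$ and $x'$ are strings, then so is $x+x'$, and
\[P_{x+x'}\subset P_x+P_{x'},\qquad P_{nx}=nP_x\quad(n\ge1).\]
In particular, for any $\theta$, a string in the convex cone spanned by $\{x:h_x(\theta)=0\}$ belongs to this set.
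\end{Theorem}

Taking $\theta(\nu)=0$, we see that the semicuspidal strings of weight $\nu$ are all the strings in a convex polytope. We do not know its inequalities in general. The proof uses Lusztig's Frobenius splitting, whose interaction with the canonical basis is studied in \cite{BauF}.

\begin{proof}
By \cite{KL}, the integral form of $U_q^+(\g)$ is dual to the Grothendieck group of graded modules, with multiplication dual to restriction. The monomial $E^{(y)}=\cdots E_{i_2}^{(y_2)}E_{i_1}^{(y_1)}$ pairs with $L_x$ to a power of $q$ if $y=x$, and to zero if $y>x$ lexicographically. The coproduct of $E^{(y)}$ is a sum of terms $E^{(z)}\otimes E^{(y-z)}$ times powers of $q$. So the largest $y$ pairing non-trivially with $L_x\circ L_{x'}$ is $x+x'$. Hence some composition factor has string $x+x'$, and the Mackey filtration gives the inclusion.

Let $(G_x)$ be the basis of $U^+(\g)$ dual to the simple modules. By the above, $G_x$ is $E^{(x)}$ plus a combination of monomials $E^{(y)}$ with $y>x$. Fix a generic $\theta$. The decomposition $x=t\star_\theta u$ and \eqref{eq:star} hold in any rank \cite[\S2]{TW}. They show that $G_tG_u$ is $G_x$ plus a combination of elements $G_y$ with $h_y(\theta)>h_x(\theta)$. By descending induction, $G_x$ is a sum of products whose left factors have weights $\mu$ with $\theta(\mu)\ge h_x(\theta)$.

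Let $\ell$ be a large prime, and specialize $q$ to a primitive $\ell$-th root of unity $\zeta$. By \cite[35.1.8]{Lus}, there is an algebra map $U^+(\g)\to U_\zeta^+(\g)$ over $\mathbb Q(\zeta)$ with $E_i^{(n)}\mapsto E_i^{(\ell n)}$. (Only its rank 2 case is needed, since each Serre relation involves two indices.) The image of $G_x$ pairs with $L_{\ell x}$ to a power of $\zeta$. So $\Res_{\ell\mu}L_{\ell x}\ne0$ for one of the weights $\mu$ above, and $h_{\ell x}(\theta)\ge\ell h_x(\theta)$. For $\ell>n$ we conclude that
\[\ell h_x(\theta)\le h_{\ell x}(\theta)\le h_{nx}(\theta)+(\ell-n)h_x(\theta)\le\ell h_x(\theta).\]
Generic forms are dense, so $P_{nx}=nP_x$. Finally, a string in the stated cone has a positive multiple that is a sum of strings with $h_x(\theta)=0$, and the last assertion follows.
\end{proof}

\end{document}
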